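# Confinement of growing Lyapunov vectors to the separatrix in the Hamiltonian mean field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the cosine Hamiltonian mean field model show that the weights $\delta I_j$ of the particles in a Lyapunov vector peak near the separatrix. We prove a quantitative form of this observation for the deterministic $N$-body dynamics, at every temperature of the magnetised phase. Apart from a contribution $N^{-\varepsilon/25}$, every positive Lyapunov exponent is produced at instants when $\delta I_j\le N^{-3/2+\varepsilon}d_j^{-2}$ for all particles at an energy distance $d_j\ge N^{-1/2+\varepsilon}$ from the separatrix. At these instants, the weight lies in a layer of width essentially $N^{-1/2}$. For a random initial vector, we also determine how fast this layer forms.

*Keywords*: Lyapunov vectors, localisation, Hamiltonian mean field, separatrix, Penrose stability.

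## I. Introduction

A Lyapunov exponent tells how fast a perturbation grows, and the associated vector tells which degrees of freedom carry it. In a mean-field system, each particle is nearly integrable and is coupled to any other one with strength $1/N$. It is then natural to ask which particles are responsible for chaos.

For the cosine Hamiltonian mean field (cosHMF) model [1], the available answers are numerical or heuristic. Latora, Rapisarda and Ruffo [2] noticed that the first Lyapunov vector has few significant components. Ginelli *et al.* [3] located them near the separatrix. They also observed a $1/\ell$ decay of the amplitudes with the rank $\ell$, and a peak of width $N^{-1/2}$ in the exponent of a test particle as a function of its energy. Miranda Filho, Amato, Elskens and Rocha Filho [4] mapped the weights $\delta I_j$ in kinetic space. They found the largest ones along the separatrix throughout the magnetised phase, and compared their distribution with log-normal and power laws.

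Rigorous work has addressed other questions. The classical mean-field limit [5] concerns bounded times. Linear damping around inhomogeneous states was studied for the Vlasov equation by Barré, Olivetti and Yamaguchi [6], and proved under a Penrose condition by Faou, Horsin and Rousset [7]. We know of no earlier proof that Lyapunov vectors of the particle system localise.

In this paper, we prove such a result, with an explicit width and a bound on the weight of each particle. It applies to all tangent vectors at once, including the infinite-time covariant Lyapunov vectors, and assumes neither ergodicity nor external noise. The width $N^{-1/2}$ that we obtain, up to an arbitrarily small power of $N$, is the size of the thermal fluctuations of the separatrix itself.

The proof does not follow the chaotic particles. We cut them out of the collective response and treat them as a source. This leaves a hole in the distribution function, which could make the remaining particles collectively unstable. The main step is to show that it does not, provided the cutoff is smooth in the *logarithm* of the distance to the separatrix.

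Sec. II introduces weights and record times, and Sec. III the model. Sec. IV develops the estimates. The theorems are stated and proved in Sec. V, and Sec. VI discusses their scope.

## II. Lyapunov exponents and record times

Let $\mathbf w(t)=(w_1,\dots,w_N)$, with $w_j=(\delta\theta_j,\delta p_j)$, be a nonzero solution of the linearised equations along a trajectory. Its exponent, when the limit exists, and its weights [4] are

$$
\lambda=\lim_{t\to\infty}\frac{\ln|\mathbf w(t)|}{t},\qquad \delta I_j(t)=\frac{|w_j(t)|^2}{|\mathbf w(t)|^2}. \tag{1}
$$

Up to normalisation, every covariant Lyapunov vector is such a solution. So is the first vector of the standard algorithm [8].

The growth of $|\mathbf w|$ is intermittent: bursts alternate with laminar periods, during which the vector is only weakly localised [3]. We therefore introduce

$$W(t)=\max_{0\le s\le t}|\mathbf w(s)|,$$

and call $t$ a *record time* if $|\mathbf w(t)|=W(t)$. This notion is close to the hyperbolic times of Pliss [9]. The measure $\mathrm d\ln W$ is carried by the record times, and for $\lambda\ge0$,

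$$
\lambda=\lim_{t\to\infty}\frac1t\int_0^t \mathrm d\ln W(s). \tag{2}
$$

Thus the whole exponent is produced at record times.

## III. The cosine Hamiltonian mean field model

Write $u(\theta)=(\cos\theta,\sin\theta)$ and $v(\theta)=(-\sin\theta,\cos\theta)$. The Hamiltonian and the magnetisation are

$$
H=\sum_j\frac{p_j^2}{2}+\frac N2(1-M^2),\qquad \vec M=\frac1N\sum_j u(\theta_j)=M\,u(\varphi). \tag{3}
$$

Hence $\dot\theta_j=p_j$ and $\dot p_j=\vec M\cdot v(\theta_j)$. The linearised equations read

$$
\delta\dot\theta_j=\delta p_j,\qquad
\delta\dot p_j=-\vec M\cdot u(\theta_j)\,\delta\theta_j+v(\theta_j)\cdot m,\qquad
m=\frac1N\sum_k v(\theta_k)\,\delta\theta_k . \tag{4}
$$

The Hessian of the potential has norm at most 2, so $|\mathrm d\ln|\mathbf w|/\mathrm dt|\le 3/2$. We measure the distance of particle $j$ to the instantaneous separatrix of [4] by

$$
d_j(t)=\min\Big\{1,\ \Big|\tfrac12(p_j-\dot\varphi)^2+M\big(1-\cos(\theta_j-\varphi)\big)-2M\Big|\Big\}, \tag{5}
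$$

with $d_j=1$ if $M=0$.

Initial states are drawn from the invariant Gibbs measure $\propto e^{-\beta H}$ with $\beta>2$. This is the magnetised phase, with energy per particle below $3/4$. We fix $0<\varepsilon<1/2$ and set

$$
L=N^{\varepsilon/24},\qquad \delta_0=L^{11}N^{-1/2},\qquad \delta_1=L^{12}N^{-1/2}. \tag{6}
$$

Throughout, $N$ is large, and $c,C>0$ are constants independent of $N$. The notation $A\lesssim B$ means $A\le(\ln N)^CB$. An event has *overwhelming probability* if its complement has probability $O(N^{-A})$ for every $A$.

Gaussian linearisation of $e^{\beta NM^2/2}$ realises the Gibbs measure in two steps. First draw $b\in\mathbb R^2$ with density proportional to $e^{-N\mathcal F(|b|)}$, where $\mathcal F(r)=\beta r^2/2-\ln I_0(\beta r)$. Then draw the particles independently, with density proportional to $e^{-\beta p^2/2+\beta b\cdot u(\theta)}$.

At a critical point $r>0$ of $\mathcal F$, one has $r=I_1(\beta r)/I_0(\beta r)$ and $\mathcal F''(r)=\beta\kappa$, where

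$$
\kappa=1-\beta\operatorname{Var}(\cos\theta)=2-\beta(1-r^2)=\beta\,\frac{I_1^2-I_0I_2}{I_0^2}(\beta r)>0. \tag{7}
$$

Positivity is Turán's inequality $I_1^2>I_0I_2$ on $(0,\infty)$, see [10]. Since $\mathcal F''(0)<0$ and $\mathcal F\to\infty$, there is exactly one such point, and it is the global minimum. We denote it by $\omega^2$; it is the equilibrium magnetisation.

Rotate the circle so that $b=(|b|,0)$. For $x=(\theta,p)$, define

$$
h=\frac{p^2}{2}+\omega^2(1-\cos\theta),\qquad f=\frac{e^{-\beta h}}{Z},\qquad e_*=2\omega^2,\qquad d=\min\{1,|h-e_*|\}, \tag{8}
$$

where $Z$ normalises $f$. Put $d_j^0=d(x_j(0))$.

**Lemma 1.** *With overwhelming probability, the conditional one-particle density is $f\,(1+O(N^{-1/2}\ln N))$, and the following bounds hold. For $0\le t\le L$ and all $j$,*

$$
\begin{gathered}
|p_j(t)|\lesssim1,\qquad |\vec M(t)-(\omega^2,0)|\lesssim LN^{-1/2},\\
|h(x_j(t))-h(x_j(0))|+|d_j(t)-d_j^0|\lesssim L^2N^{-1/2}.
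\end{gathered}\tag{9}
$$

*For $N^{-1}\le\Delta\le1$,*

$$
\#\{j:d_j^0\le\Delta\}\lesssim N\Delta,\qquad \sum_{d_j^0\ge\Delta}\frac1{d_j^0}\lesssim N,\qquad \sum_{d_j^0\ge\Delta}\frac1{(d_j^0)^2}\lesssim\frac N\Delta . \tag{10}
$$

*Proof.* The minimum of $\mathcal F$ is nondegenerate, so $\big||b|-\omega^2\big|\le N^{-1/2}\ln N$ with overwhelming probability. This gives the statement on the density. Hoeffding's inequality then gives $|\vec M(0)-(\omega^2,0)|\lesssim N^{-1/2}$.

At any fixed time, by invariance, the $p_j$ are independent Gaussian variables, independent of the angles. Hence $|p_j|\lesssim1$ and $|\dot{\vec M}|=|N^{-1}\sum p_jv(\theta_j)|\lesssim N^{-1/2}$. Since $|\dot p_j|\le1$ and $|\ddot{\vec M}|\le1+\max p_j^2$, a union bound over a grid of mesh $1/N$ extends these estimates to $[0,L]$. Integrating $\dot{\vec M}$ and $\dot h=p\,(\vec M-(\omega^2,0))\cdot v$, and using $|\dot\varphi|\le|\dot{\vec M}|/M$, gives (9).

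The pendulum period diverges logarithmically at $e_*$, so $\{d\le\Delta\}$ has $f$-measure $O(\Delta\ln(2/\Delta))$. Chernoff's bound for dyadic $\Delta$ and summation over dyadic shells give (10). ∎

## IV. Analytical method

### A. The reference pendulum

Let $\Phi_t$ be the flow of $h$, and let $T(h)$ be the time between consecutive passages through $\theta=0$. In terms of the complete elliptic integrals $\mathsf K(k)$ and $\mathsf K'(k)$, we have:

- for trapped orbits, $k^2=h/e_*$ and $(T,\tau)=(2\mathsf K,\mathsf K')/\omega$, with $T\in[\pi/\omega,\infty)$;
- for circulating orbits, $k^2=e_*/h$ and $(T,\tau)=k\,(2\mathsf K,\mathsf K')/\omega$, with $T\in(0,\infty)$.

These formulas define $\tau$. On each side of the separatrix, $T$ is a strictly monotone function of $h$, and the nome is $q=e^{-2\pi\tau/T}$.

Put $\nu_n=\pi n/T$, and measure time from a passage through $\theta=0$ with $p>0$. The Fourier series of $\mathrm{cn}$, $\mathrm{dn}$ and $\mathrm{sn}^2$ [11, §22.11] give

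$$
p=\frac{2\pi}{T}\sum_n\frac{e^{i\nu_nt}}{\cosh\nu_n\tau},\qquad
\cos\theta=\text{const}+\frac{2\pi}{\omega^2T}\sum_{n\text{ even},\,n\ne0}\frac{\nu_n\,e^{i\nu_nt}}{\sinh\nu_n\tau}. \tag{11}
$$

In the first sum, $n\in\mathbb Z$ is odd for trapped orbits and even for circulating ones. Orbits circulating with $p<0$ follow by reflection.

We use three standard consequences of the expansions of $\mathsf K$ and $\mathsf K'$ [11, §§19.5, 19.12]. First, on both sides, as $T\to\infty$,

$$
|h-e_*|=32\,\omega^2e^{-\omega T}\big(1+O(Te^{-\omega T})\big),\qquad \tau=\tau_0+O(e^{-\omega T}),\qquad \tau_0=\frac\pi{2\omega}, \tag{12}
$$

and these expansions may be differentiated. Second, at the bottom of the well, $h$ and $q$ are analytic in $T$ and vanish at $T=\pi/\omega$. Third, as $T\to0$, both $T^2h$ and $q$ are analytic in $T^2$, with limits $2\pi^2$ and $0$. In particular, $q\le e^{-c/(1+T)}$ everywhere.

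**Lemma 2.** *Let $\Lambda=2+h+|\ln d|$. Each orbit off the separatrix, together with the neighbouring orbits whose energy differs by at most $c\,d$, lies in a chart $x=\Psi(\xi)$ in which*

$$
\begin{gathered}
\|D\Psi\|+\|D^2\Psi\|\le C\Lambda^C,\qquad \|(D\Psi)^{-1}\|+\|D[(D\Psi)^{-1}]\|\le C\Lambda^C/d,\\
\|D^r\tilde\Phi_t\|\le C\Lambda^C(1+|t|)^r\quad(r=1,2).
\end{gathered}\tag{13}
$$

*Here $\tilde\Phi_t$ is the pendulum flow in the chart.*

*Proof.* Near the bottom of the well, use the convergent Birkhoff normal form of an analytic Hamiltonian with one degree of freedom [12]. In these coordinates, the flow is a rotation whose angular velocity is a smooth function of the squared radius. This gives (13).

Elsewhere, take $\xi=(T,\alpha)$ with $\alpha=t/T\in\mathbb R$, so that $\tilde\Phi_t(T,\alpha)=(T,\alpha+t/T)$. Differentiate termwise the series (11) for $p$ and its primitive $\theta=T\int_0^\alpha p\,\mathrm d\alpha'$. As $q\le e^{-c/(1+T)}$, the derivatives of $\Psi$ are bounded by powers of $T+1/T$, hence of $\Lambda$. Finally, $|\det D\Psi|=T|h'(T)|\ge c\,d\,\Lambda^{-C}$, and the logarithmic derivative of this determinant is $O(\Lambda^C)$. Cramer's rule completes the proof. ∎

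### B. Regular particles

Let $U_j(t,s)$ be the $2\times2$ propagator of (4) with $m$ omitted. It is the linearised flow of a test particle in the actual field $\vec M(t)$. Duhamel's formula gives

$$
w_j(t)=U_j(t,0)\,w_j(0)+\int_0^tU_j(t,s)\binom{0}{v(\theta_j(s))\cdot m(s)}\mathrm ds . \tag{14}
$$

Its pendulum counterpart is $U_j^0(t,s)=D\Phi_{t-s}(\Phi_sx_j(0))$. Call particle $j$ *regular* if $d_j^0\ge\delta_0/\ln N$.

**Lemma 3.** *On the event of Lemma 1, for regular $j$ and $0\le s\le t\le L$,*

$$
|x_j(t)-\Phi_tx_j(0)|\lesssim L^{-7},\qquad \|U_j-U_j^0\|\lesssim\frac{L^{-4}}{d_j^0},\qquad \|U_j\|+\|U_j^0\|\lesssim\frac{L}{d_j^0}. \tag{15}
$$

*Proof.* By (9), the energy of the particle changes by $o(d_j^0)$. It therefore stays in one chart of Lemma 2, with $\Lambda\lesssim1$. In this chart, the field $\vec M(t)-(\omega^2,0)$ adds to the pendulum vector field a term $Y$ with

$$|Y|+\|DY\|\lesssim LN^{-1/2}/d_j^0\lesssim L^{-10}.$$

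The variable $\eta(t)=\tilde\Phi_{-t}\xi(t)$ obeys $\dot\eta=X(t,\eta)$, where $X=(D\tilde\Phi_{-t}\,Y)\circ\tilde\Phi_t$. By (13), $|X|\lesssim L^{-9}$ and $\|DX\|\lesssim L^{-7}$. Hence

$$
|\eta(t)-\eta(0)|\lesssim L^{-8},\qquad |\xi(t)-\tilde\Phi_t\xi(0)|\lesssim L^{-7},\qquad \|V-\mathrm{Id}\|\lesssim L^{-6},
$$

where $V=\partial\eta(t)/\partial\eta(s)$.

The propagator in the chart is $D\tilde\Phi_t(\eta(t))\,V\,D\tilde\Phi_{-s}(\xi(s))$. Replacing its three factors in turn by their unperturbed values produces errors $\lesssim L^{-5}$, $L^{-4}$ and $L^{-4}$. The unperturbed product has norm $\lesssim L$. Multiplying by $D\Psi(\xi(t))$ on the left and by $D\Psi(\xi(s))^{-1}$ on the right, and using (13), gives (15). ∎

### C. Collective response with the separatrix cut out

Let $T_N=(\ln N)/\omega$. Fix a smooth nonincreasing function $\psi$, equal to 1 on $(-\infty,\frac12-\frac{12\varepsilon}{24}]$ and to 0 on $[\frac12-\frac{11\varepsilon}{24},\infty)$. On both sides of the separatrix, set

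$$
\chi(h)=\psi\big(T(h)/T_N\big),\qquad F=f\chi,\qquad \chi_j=\chi(h(x_j(0))).
$$

By (12), $\chi_j=0$ unless $j$ is regular, and $\chi_j=1$ unless $d_j^0\le C\delta_1$.

In the definition of $m$, write $1=\chi_j+(1-\chi_j)$, and insert (14) in the first part. This gives the exact equation

$$
m(t)=\int_0^t\mathcal K_N(t,s)\,m(s)\,\mathrm ds+S(t)+r(t), \tag{16}
$$

where

$$
\begin{aligned}
\mathcal K_N(t,s)&=N^{-1}\textstyle\sum_j\chi_j\,[U_j(t,s)]_{12}\;v(\theta_j(t))\,v(\theta_j(s))^{\mathsf T},\\
S(t)&=N^{-1}\textstyle\sum_j\chi_j\,[U_j(t,0)w_j(0)]_1\;v(\theta_j(t)),\\
r(t)&=N^{-1}\textstyle\sum_j(1-\chi_j)\,\delta\theta_j(t)\;v(\theta_j(t)).
\end{aligned}
$$

Let $\theta_t$ be the angle of $\Phi_t(\theta,p)$. The continuum analogue of $\mathcal K_N$ is

$$
\mathcal K(t)=\int F\,\partial_p[u(\theta_t)]\,v(\theta)^{\mathsf T}\mathrm d\theta\,\mathrm dp
=\frac{\mathrm d}{\mathrm dt}\int F'(h)\,u(\theta_t)\,u(\theta)^{\mathsf T}\mathrm d\theta\,\mathrm dp . \tag{17}
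$$

The second form follows by integrating by parts in $p$ and using the invariance of $F'(h)\,\mathrm d\theta\,\mathrm dp$.

**Lemma 4.** *With overwhelming probability, $\|\mathcal K_N(t,s)-\mathcal K(t-s)\|\lesssim L^{-4}$ for $0\le s\le t\le L$.*

*Proof.* By (15) and (10), replacing the trajectories and propagators in $\mathcal K_N$ by those of the pendulum costs $\lesssim L^{-4}$. We may also insert the indicator of $|p_j(0)|\le\ln N$.

Given $b$, the resulting terms are independent and of size $\lesssim L/\delta_0$. By Hoeffding's inequality, their average is within $\lesssim LN^{-1/2}/\delta_0=L^{-10}$ of its mean. The terms are $N$-Lipschitz in $(t,s)$, so a grid of mesh $N^{-2}$ makes this uniform.

By (13), removing the indicator and replacing the conditional density by $f$ changes the mean by $\lesssim LN^{-1/2}$. The mean then equals $\mathcal K(t-s)$, by invariance of $F\,\mathrm d\theta\,\mathrm dp$. ∎

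The symmetry $x\mapsto-x$ makes $\mathcal K$ diagonal. As in [6,7], we compute its Laplace transform from the Fourier series of the orbits. On both sides, the orbits with energy in $\mathrm dh$ fill an area $2T\,\mathrm dh$. Using (11) and $\omega^2\sin\theta=-\dot p$, we find that the two diagonal entries have transforms $Q_1[F]$ and $Q_2[F]$, where

$$
Q_a[F](z)=-\int_0^\infty F'(h)\,R_a(h,z)\,\mathrm dh,\qquad
R_a=\frac{16\pi^2}{T}\sum_{n>0}g_a(\nu_n,\tau)\,\frac{\nu_n^2}{z^2+\nu_n^2}, \tag{18}
$$

$$
g_1=\frac{\nu^2}{\omega^4\sinh^2\nu\tau},\qquad g_2=\frac{\nu^2}{\omega^4\cosh^2\nu\tau},\qquad g_3=\frac1{\cosh^2\nu\tau}.
$$

For $a=1$, the index $n$ is even. For $a=2,3$, it is odd on the trapped side and even on the circulating side.

The auxiliary function $Q_3$ describes the zero mode due to rotation invariance. Indeed, $-\int F'\sin^2\theta\,\mathrm d\theta\,\mathrm dp=\omega^{-2}\int F\cos\theta\,\mathrm d\theta\,\mathrm dp$, and $\int f\cos\theta\,\mathrm d\theta\,\mathrm dp=\omega^2$. Therefore

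$$
1-Q_2[F](z)=\frac{z^2}{\omega^4}\,Q_3[F](z)+O(\delta_1\ln N). \tag{19}
$$

For $f$ in place of $F$, this holds with no remainder.

**Lemma 5.** *For $\operatorname{Re}z\ge1/L$, one has $|1-Q_1[F](z)|\ge c$ and $|1-Q_2[F](z)|\ge c\min\{1,|z|^2\}$.*

*Proof.* Let $G\in H^1\cap L^1(0,\infty)$ be real, with $G(0)=0$. By Plancherel's theorem and the Cauchy–Schwarz inequality, its sine transform has $L^1$ norm at most $C\|G\|_{H^1}$. The Laplace transform of this sine transform is

$$
\mathcal CG(z)=\int_0^\infty G(\nu)\,\frac{\nu}{z^2+\nu^2}\,\mathrm d\nu,\qquad\text{so that}\qquad |\mathcal CG|\le C\|G\|_{H^1}. \tag{20}
$$

Moreover, $\mathcal CG$ is continuous on $\operatorname{Re}z\ge0$, tends to 0 at infinity, and satisfies $\operatorname{Im}\mathcal CG(i\nu)=-\pi G(\nu)/2$ for $\nu>0$.

*Step 1: the full Maxwellian.* This step follows the usual argument for decreasing profiles [7]. In the $n$-th term of (18), change variables from $h$ to $\nu=\pi n/T$. Then $Q_a[f]=\mathcal CG_a$, where $G_a$ is the sum, over both sides and over $n$, of

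$$
G_{a,n}(\nu)=16\pi^2\beta\,f(h(T))\,|h'(T)|\,g_a(\nu,\tau(T)),\qquad T=\pi n/\nu .
$$

Here $\cosh^{-2}\nu\tau=4q^n/(1+q^n)^2$ and $\sinh^{-2}\nu\tau=4q^n/(1-q^n)^2$. The expansions of Sec. IV A give

$$
|G_{a,n}|+|G_{a,n}'|\le Cn^C(T+1/T)^C\,e^{-\omega T-c/T^2}\,q^{\,n-1}.
$$

Each trapped term vanishes at its endpoint $\nu=n\omega$, where $q=0$, so its extension by zero is in $H^1$. Since $|\mathrm d\nu|=\pi nT^{-2}\mathrm dT$ and $q\le e^{-c/(1+T)}$, the $H^1$ and $L^1$ norms of $G_{a,n}$ are $O(e^{-c\sqrt n})$. Thus (20) applies to $G_a$. In addition, $G_a>0$ on $(0,\infty)$, because the circulating term $n=2$ covers all frequencies.

It follows that $\operatorname{Im}Q_a[f](z)\ne0$ whenever $\operatorname{Re}z\ge0$ and $\operatorname{Im}z\ne0$. For real $z\ge0$, we have $Q_3[f]>0$ and

$$
Q_1[f](z)\le Q_1[f](0)\le\beta\operatorname{Var}_f(\cos\theta)=1-\kappa .
$$

The middle inequality holds because $Q_1[f](0)/\beta$ is the mean of the variance of $\cos\theta$ along an orbit.

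Hence $1-Q_1[f]$ and $Q_3[f]$ have no zero in the closed right half-plane. By (19), $1-Q_2[f]$ vanishes there only at the origin. Continuity and the limits at infinity now give, on this half-plane,

$$
|1-Q_1[f]|\ge c,\qquad |1-Q_2[f]|\ge c\ \text{ for }|z|\ge1,\qquad |Q_3[f]|\ge c\ \text{ for }|z|\le1 .
$$

*Step 2: the hole.* We claim that $|Q_a[F]-Q_a[f]|\le C/\ln N$ for $a=1,2,3$ and $\operatorname{Re}z\ge1/L$.

We have $f'-F'=\beta f(\chi-1)-f\chi'$. Since $|z^2+\nu^2|\ge\nu\operatorname{Re}z$, both $R_a$ and $\partial_\tau R_a$ are $O(L)$ where $\chi\ne1$. The term $\beta f(\chi-1)$ therefore contributes $O(\delta_1L)$. In the term $-f\chi'$, we may replace $f$ by $f(e_*)$ and $\tau$ by $\tau_0$ at the same cost, because $\int|\chi'|\,\mathrm dh=2$.

Put $\rho=-\psi'$. The function $T(h)$ increases on the trapped side and decreases on the circulating side, so

$$
Q_a[F]-Q_a[f]=f(e_*)\int\rho\Big(\frac T{T_N}\Big)\big(R_a^{\rm trap}-R_a^{\rm circ}\big)\frac{\mathrm dT}{T_N}+O(\delta_1L),
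$$

where both $R_a$ are evaluated at $(T,\tau_0)$. For $a=1$, they cancel exactly.

For $a=2,3$, their difference is an alternating sum over $n$. Substituting $y=\pi nT_N/T$ in its $n$-th term turns the integral into

$$
-\frac{16\pi^2}{T_N}\,\mathcal CG(zT_N),\qquad G(y)=y\,\mu(y)\,g_a\Big(\frac y{T_N},\tau_0\Big),\qquad \mu(y)=\frac1y\sum_{n\ge1}(-1)^n\rho\Big(\frac{\pi n}{y}\Big).
$$

The function $\rho$ is smooth and compactly supported in $(0,\infty)$. Hence $\mu$ is smooth, vanishes near 0, and does not depend on $N$. Poisson summation gives

$$
\mu(y)=\frac1\pi\sum_{k\in\mathbb Z}\hat\rho\big((2k+1)y\big),\qquad \hat\rho(y)=\int\rho(s)\,e^{-iys}\,\mathrm ds .
$$

The zero frequency is absent from this sum, so $\mu$ and $\mu'$ decay faster than any power. Thus $\|G\|_{H^1}\le C$, and (20) proves the claim.

The lower bounds of Step 1 consequently persist for $F$. For $|z|\le1$, we conclude with (19), since $|z|^2\ge L^{-2}\gg\delta_1\ln N$. ∎

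### D. The perturbed field

**Proposition 6.** *With overwhelming probability, every solution of (4) satisfies, for $0\le t\le L$,*

$$
\|m\|_{L^1(0,t)}\lesssim L^9N^{-3/4}\,W(t)+L^3\sup_{[0,L]}|S|, \tag{21}
$$

*and, for every regular $j$,*

$$
|w_j(t)-U_j(t,0)w_j(0)|\lesssim\frac{L}{d_j^0}\,\|m\|_{L^1(0,t)} . \tag{22}
$$

*Proof.* By Lemma 5, $(1-Q_a[F])^{-1}$ is analytic and bounded by $CL^2$ on $\operatorname{Re}z\ge1/L$. By the Paley–Wiener theorem, $1-\mathcal K*$ has a causal inverse of norm at most $CL^2$ on the space with norm $\|e^{-s/L}m(s)\|_{L^2(0,\infty)}$. The same bound, with another constant, holds on $L^2(0,t)$ for $t\le L$.

By Lemma 4, the operator with kernel $\mathcal K_N-\mathcal K$ has norm $\lesssim L^{-3}$ on $L^2(0,t)$. It can therefore be absorbed in (16), and

$$
\|m\|_{L^1(0,t)}\le L^{1/2}\|m\|_{L^2(0,t)}\le CL^3\sup_{[0,t]}\big(|S|+|r|\big).
$$

By (10), the number of particles contributing to $r$ is $\lesssim N\delta_1$. The Cauchy–Schwarz inequality gives $|r|\lesssim(\delta_1/N)^{1/2}W=L^6N^{-3/4}W$, whatever their motion. This proves (21). Estimate (22) follows from (14) and (15). ∎

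## V. Results

We say that $\mathbf w$ is *confined at time $t$* if the following three bounds hold:

$$
|w_j(t)|^2\le\frac{N^{-3/2+\varepsilon}}{d_j(t)^2}\,W(t)^2\qquad\text{whenever }d_j(t)\ge N^{-1/2+\varepsilon}, \tag{23a}
$$

$$
\sum_{j:\,d_j(t)\ge\Delta}|w_j(t)|^2\le\frac{N^{-1/2+\varepsilon}}{\Delta}\,W(t)^2\qquad\text{for all }\Delta>0, \tag{23b}
$$

$$
|w_{(\ell)}(t)|^2\le\frac{N^{1/2+\varepsilon}}{\ell^2}\,W(t)^2\qquad\text{for }1\le\ell\le N . \tag{23c}
$$

Here $w_{(\ell)}$ is the component with the $\ell$-th largest norm. At a record time, these are bounds on the weights $\delta I_j$ themselves. In particular, the particles farther than $N^{-1/2+2\varepsilon}$ from the separatrix then carry a total weight of at most $N^{-\varepsilon}$.

Our first result is that growth forces confinement, whatever the initial direction.

**Theorem 1.** *Let $\beta>2$ and $0<\varepsilon<1/2$. With overwhelming probability, every solution of (4) is confined at every time $t\le N^{\varepsilon/24}$ for which $W(t)\ge N^{3/4}|\mathbf w(0)|$.*

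*Proof.* By (15), (10) and the Cauchy–Schwarz inequality,

$$|S|\lesssim L(N\delta_0)^{-1/2}|\mathbf w(0)|=L^{-9/2}N^{-1/4}|\mathbf w(0)|.$$

Proposition 6 then gives, for regular $j$,

$$
|w_j(t)|\lesssim\frac{L^{10}N^{-3/4}W(t)+L\,|\mathbf w(0)|}{d_j^0}.
$$

Under the growth hypothesis, this implies

$$
|w_j(t)|^2\lesssim\frac{L^{23}N^{-3/2}}{(d_j^0)^2}\,W(t)^2\qquad\text{for all regular }j. \tag{24}
$$

We show that (24) implies confinement. Since $N^\varepsilon=L^{24}$, one factor $L$ is available to absorb logarithms.

If $d_j(t)\ge N^{-1/2+\varepsilon}$, then $j$ is regular and $d_j^0\ge d_j(t)/2$, by (9). This gives (23a). Summing with (10) gives (23b) for $\Delta\ge N^{-1/2+\varepsilon}$, and (23b) is trivial for smaller $\Delta$.

For $\ell\le N^{1/2+\varepsilon}$, (23c) follows from $|w_{(\ell)}|^2\le W^2/\ell$. For larger $\ell$, take $\Delta=\ell/(N(\ln N)^C)$ with $C$ large. By (10), fewer than $\ell$ particles have $d_j^0\le\Delta$. All the others are regular, and (24) applied to them gives (23c). ∎

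Invariance of the Gibbs measure carries this to infinite times.

**Theorem 2.** *Let $\beta>2$ and $0<\varepsilon<1/2$. With overwhelming probability, the following holds for all nonzero solutions of (4) simultaneously, and in particular for all covariant Lyapunov vectors. If $\mathcal R$ is the set of record times at which $\mathbf w$ is confined, then*

$$
\limsup_{t\to\infty}\frac1t\int_{[0,t]\setminus\mathcal R}\mathrm d\ln W\le N^{-\varepsilon/25}. \tag{25}
$$

*Consequently, if $\mathbf w$ has exponent $\lambda>0$, then*

$$
\liminf_{t\to\infty}\frac1t\int_{[0,t]\cap\mathcal R}\mathrm d\ln W\ge\lambda-N^{-\varepsilon/25},
$$

*and $\mathcal R$ has lower density at least $\frac23(\lambda-N^{-\varepsilon/25})$.*

*Proof.* Divide time into blocks $[kL,(k+1)L]$. Call a block good if the conclusion of Theorem 1 holds for the initial state reached at time $kL$. By Birkhoff's theorem, the asymptotic fraction of bad blocks exists almost surely, and its mean is the probability that Theorem 1 fails. By Markov's inequality, this fraction is at most $1/N$ with overwhelming probability. This event does not depend on $\mathbf w$.

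A bad block has $\mathrm d\ln W$-measure at most $3L/2$. In a good block, let $t$ be a record time with $W(t)\ge N^{3/4}W(kL)$. Then $|\mathbf w(t)|=W(t)$ is also the maximum of $|\mathbf w|$ over $[kL,t]$, and it is at least $N^{3/4}|\mathbf w(kL)|$. Theorem 1, started at time $kL$, shows that $t\in\mathcal R$. The other record times of the block have $\mathrm d\ln W$-measure at most $\frac34\ln N$.

The left side of (25) is thus at most $3\ln N/(4L)+3/(2N)\le N^{-\varepsilon/25}$. The remaining statements follow from (2) and from $\mathrm d\ln W\le\frac32\,\mathrm dt$. ∎

For a random initial vector, as commonly used to start the standard algorithm, no growth hypothesis is needed. We can also follow the formation of the layer.

**Theorem 3.** *Let $\beta>2$ and $0<\varepsilon<1/2$. Let $\mathbf w(0)$ have a uniformly distributed direction, independent of the initial state. Each of the following statements holds with overwhelming probability.*

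*(a) Fix $0<\gamma<1/2$, suppose that $\varepsilon<\min\{\gamma,\frac14-\frac\gamma2\}$, and let $t=\gamma(\ln N)/\omega$. Then*

$$
cN^{\gamma}\le\frac{|\mathbf w(t)|^2}{|\mathbf w(0)|^2}\le\frac{W(t)^2}{|\mathbf w(0)|^2}\le N^{\gamma+\varepsilon},
\qquad
\sum_{j:\;N^{-\gamma-\varepsilon}\le d_j(t)\le N^{-\gamma+\varepsilon}}\delta I_j(t)\ge1-N^{-\varepsilon/2}.
$$

*(b) The vector is confined at all times $t\in[t_1,N^{\varepsilon/24}]$, where $t_1=(1-\varepsilon)(\ln N)/(2\omega)$.*

*Proof.* Take $\mathbf w(0)$ standard Gaussian. With overwhelming probability, $|w_j(0)|\lesssim1$ for all $j$, and $N\le|\mathbf w(0)|^2\le3N$. Given the trajectory, $S(t)$ is Gaussian with variance $\lesssim L^2/(N\delta_0)$, by (10) and (15). A union bound over a grid gives $\sup|S|\lesssim L^{-9/2}N^{-1/4}$, so (21) becomes

$$
\|m\|_{L^1(0,t)}\lesssim L^9N^{-3/4}W(t)+N^{-1/4}. \tag{26}
$$

*A lower bound.* Fix $t\in[c\ln N,t_1]$, so that $e^{-\omega t}\ge\delta_1$. Let $J$ be the set of particles that are initially circulating, with $|\theta|\le1$ and $T\in[t,t+1]$. By (12), they are regular, and $d_j^0$ is comparable to $e^{-\omega t}$. By Chernoff's bound, $\#J\ge cNe^{-\omega t}$.

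Differentiating the identity $\Phi_{T(h(x))}(x)=x$ gives

$$
D\Phi_T(x)=\mathrm{Id}-T'(h)\,\dot x\otimes\mathrm dh .
$$

For the particles in $J$, we have $|\dot x|=|\mathrm dh|\ge c$ and $|T'(h)|\ge ce^{\omega t}$. As $|T-t|\le1$, it follows that $\|U_j^0(t,0)\|\ge ce^{\omega t}$. By (15), the same holds for $U_j(t,0)$.

The $w_j(0)$ are independent Gaussian vectors. Hence, with overwhelming probability, at least half of the particles in $J$ satisfy $|U_j(t,0)w_j(0)|\ge ce^{\omega t}$. Together with (22), this proves

$$
\|m\|_{L^1(0,t)}\le L^{-5/4}\quad\Longrightarrow\quad|\mathbf w(t)|^2\ge cNe^{\omega t}. \tag{27}
$$

*Proof of (b).* Consider the time $t_1$. If the hypothesis of (27) holds, then $W(t_1)\ge cN^{3/4}L^{-6}$. If it fails, (26) gives $N^{3/4}L^{-41/4}\lesssim W(t_1)$. In both cases, $W(t)\ge N^{3/4}L^{-21/2}$ for all $t\ge t_1$. By (15), (22) and (26), every regular particle satisfies, for $t_1\le t\le L$,

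$$
|w_j(t)|\lesssim\frac{L+L^{10}N^{-3/4}W(t)}{d_j^0}\lesssim\frac{L^{23/2}N^{-3/4}W(t)}{d_j^0}.
$$

This is (24), which implies confinement.

*Proof of (a).* In the norm $(\omega^2\delta\theta^2+\delta p^2)^{1/2}$, every $U_j$ grows at a rate at most $(\omega^2+M)/(2\omega)$. By (9), $\|U_j(s',s)\|\le Ce^{\omega t}=CN^\gamma$ for all particles and $0\le s\le s'\le t$. Combining this with (15) and (14), we obtain for $s\le t$

$$
|w_j(s)|\lesssim A_j\big(1+\|m\|_{L^1(0,t)}\big),\qquad A_j=\min\{N^\gamma,L/d_j^0\}.
$$

By (10), $\sum_jA_j^2\lesssim LN^{1+\gamma}$. Substituting the resulting bound on $W(t)$ in (26) gives

$$
\|m\|_{L^1(0,t)}\lesssim\big(L^{19}N^{\gamma-1/2}\big)^{1/2}\big(1+\|m\|_{L^1(0,t)}\big)+N^{-1/4}.
$$

Since $\gamma<\frac12-2\varepsilon$, we conclude that $\|m\|_{L^1(0,t)}\lesssim L^{-2}$. Hence $|w_j|\lesssim A_j$ and $W(t)^2\lesssim LN^{1+\gamma}$, while (27) gives $|\mathbf w(t)|^2\ge cN^{1+\gamma}$. This proves the bounds on the norm.

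By (9) and (10), the particles with $d_j(t)>N^{-\gamma+\varepsilon}$ contribute $\lesssim L^2N^{1+\gamma-\varepsilon}$ to $|\mathbf w(t)|^2$. Those with $d_j(t)<N^{-\gamma-\varepsilon}$ number $\lesssim N^{1-\gamma-\varepsilon}$, and each contributes $\lesssim N^{2\gamma}$. The total weight of both groups is therefore $\lesssim L^2N^{-\varepsilon}$, which is less than $N^{-\varepsilon/2}$. ∎

Thus the vector first grows at the rate $\omega/2$, while its weight sits at a distance $e^{-\omega t}N^{o(1)}$ from the separatrix. This also shows that the exponent $-1/2$ in Theorem 3(b) is optimal. Indeed, part (a), applied at time $t_1$ with a smaller value of $\varepsilon$, shows that (23b) fails there if $N^{-1/2+\varepsilon}$ is replaced by $N^{-1/2}$.

## VI. Concluding remarks

The concentration of $\delta I$ near the separatrix, observed in [3,4], is a property of the exact $N$-body dynamics throughout the magnetised phase. Any exponent that decays more slowly than every power of $N$ is produced, up to a vanishing fraction, while the weight lies on $N^{1/2+o(1)}$ particles within $N^{-1/2+o(1)}$ of the separatrix. For smaller exponents, Theorem 2 allows a wider layer, in line with the trend reported in [4]. Estimate (23c) gives an upper envelope with the $\ell^{-2}$ dependence seen in those works. We do not prove a matching lower bound on the ranked weights.

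Three limits of scope should be stated. First, we do not prove that the infinite-time exponents are positive. Theorem 2 is informative for exponents above $N^{-\varepsilon/25}$. The simulations of [3] at energies $0.5$ and $0.7$, where the largest exponent varies only logarithmically with $N$, point to this regime. Theorem 3 needs no such input.

Second, the bounds (23) are relative to the running maximum $W$. They do not exclude delocalisation after a deep decrease of the norm. They also do not cover the higher Gram–Schmidt vectors, which are not solutions of (4).

Third, the results are asymptotic in $N$, and the constants 24 and 25 are not optimised. The proof uses a nonzero magnetisation, so the concentration near $p=0$ that [4] reports in the homogeneous phase is not covered.
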